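\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}

\title{Sharp thresholds for shotgun reconstruction\\ in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Przykucki, Roberts and Scott proved that a random $2$-colouring of the $n$-dimensional hypercube is determined by its multiset of coloured $2$-balls when the rarer colour has density $p\ge n^{-1/4+\varepsilon}$, and that a uniformly random $q$-colouring is determined by its $1$-balls when $q\ge n^{2+\varepsilon}$. They asked how far these bounds can be lowered. We find the sharp threshold in both problems. For $2$-balls it is $p=1/n$. For $1$-balls it is $q=\alpha_*n$, where $\alpha_*\approx 0.37$ is given by an equation involving the entropy of the Poisson distribution.
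\end{abstract}

\section{Introduction}

Reconstruction problems ask whether a combinatorial object is determined by its pieces. The best known is the conjecture of Kelly \cite{Kelly} and Ulam \cite{Ulam}, where the pieces are the vertex-deleted subgraphs of a graph. Typical objects tend to need few pieces: Bollob\'as \cite{Bol} showed that three of these subgraphs suffice for almost every graph.

Mossel and Ross \cite{MR} proposed a local version, \emph{shotgun reconstruction}, in which the pieces are the balls of a given radius in a random or randomly coloured graph. Thresholds have since been found for many ranges of $G(n,p)$ (see Johnston, Kronenberg, Roberts and Scott \cite{JKRS}) and, up to a constant factor, for random jigsaws \cite{BBN,Mar}. For uniformly coloured lattices of fixed dimension the threshold was determined by Ding and Liu \cite{DL}, and sharpened by Narayanan and Yap \cite{NY} and by Demidovich, Panichkin and Zhukovskii \cite{DPZ}. Gaudio, Guan and Jin \cite{GGJ} recently gave a lower bound for non-uniform colours.

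Our subject is the hypercube $Q_n$, where the radius stays fixed and the dimension grows. Przykucki, Roberts and Scott \cite{PRS} showed that a random $2$-colouring with densities $p$ and $1-p$ can be reconstructed from its $2$-balls if $n^{-1/4+\varepsilon}\le p\le 1/2$, and from its $3$-balls if $np/\log n\to\infty$. They asked how small $p$ can be for $2$-balls, and whether there is a threshold. We answer both questions.

\begin{thm}
Reconstruction of a random $2$-colouring of $Q_n$ from its $2$-balls has a sharp threshold at $p=1/n$.
\end{thm}

They also showed that $1$-balls determine a uniformly random $q$-colouring once $q\ge n^{2+o(1)}$. They observed that $\Omega(n)$ colours are needed, and expected $n^{1+o(1)}$ to be enough. We confirm this, and find the constant.

\begin{thm}
Reconstruction of a uniformly random $q$-colouring of $Q_n$ from its $1$-balls has a sharp threshold at $q=\alpha_*n$, for an explicit constant $\alpha_*\approx0.37$.
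\end{thm}

We know of no earlier improvement on the bounds in \cite{PRS}.

Precise statements and an outline of the argument follow below. Section \ref{sec:prob} contains the probabilistic estimates, and Section \ref{sec:struct} the deterministic results about the cube. In Section \ref{sec:near} we combine them to treat the range just above the two thresholds. Section \ref{sec:main} completes the proofs, and Section \ref{sec:questions} lists some open problems.

\subsection{Definitions and results}

Let $V=\{0,1\}^n$ be the vertex set of $Q_n$. We write $\Gamma^j(x)$ for the sphere of radius $j$ about $x$, with $\Gamma(x)=\Gamma^1(x)$, and $B_j(x)$ for the ball. The \emph{$r$-deck} of a colouring $\chi$ of $V$ is the multiset of isomorphism types of its coloured balls $B_r(x)$. As in \cite{PRS}, we say that $\chi$ is \emph{$r$-distinguishable} if every colouring with the same $r$-deck has the form $\chi\circ\phi$ for an automorphism $\phi$ of $Q_n$.

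In a \emph{random $(p,1-p)$-colouring}, each vertex independently gets colour $1$ with probability $p$, and colour $0$ otherwise; vertices of colour $1$ are \emph{marked}. In a \emph{random $q$-colouring} the colours are independent and uniform on $[q]$.

\begin{thm}\label{thm:two}
Let $\varepsilon>0$, and let $\chi$ be a random $(p,1-p)$-colouring of $Q_n$.
\begin{enumerate}[label=(\roman*)]
\item If $(1+\varepsilon)/n\le p\le1/2$, then with high probability $\chi$ is $2$-distinguishable.
\item If $p\le1/n$ and $2^np\to\infty$, then with high probability $\chi$ is not $2$-distinguishable.
\end{enumerate}
\end{thm}

The condition $2^np\to\infty$ is needed, since otherwise $\chi$ may be constant. Part (i) also extends the range known for $3$-balls.

Let $H$ denote entropy, with natural logarithms, and put $\Phi(\alpha)=\alpha H(\Po(1/\alpha))$. The function $x\mapsto H(\Po(x))$ vanishes at $0$, and its second derivative is $\bE\log\frac{\Po(x)+2}{\Po(x)+1}-\frac1x<0$. So $\Phi$ is strictly increasing, and it runs from $0$ to $\infty$. Define $\alpha_*\approx0.37$ by
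\[
\Phi(\alpha_*)=\log2 .
\]

\begin{thm}\label{thm:one}
Let $\varepsilon>0$, and let $\chi$ be a random $q$-colouring of $Q_n$.
\begin{enumerate}[label=(\roman*)]
\item If $q\ge(\alpha_*+\varepsilon)n$, then with high probability $\chi$ is $1$-distinguishable.
\item If $2\le q\le(\alpha_*-\varepsilon)n$, then with high probability $\chi$ is not $1$-distinguishable.
\end{enumerate}
\end{thm}

Both thresholds occur where the entropy of a single ball passes $n\log2$, the amount of information needed to name a vertex. A $2$-ball is essentially an unlabelled copy of $G(n,p)$, whose entropy jumps from $o(n)$ to order $n\log n$ when the giant component appears.

The negative statements follow by counting decks, and the range $np\ge\log^2n$ has a short direct proof. Most of the paper concerns the following two cases, which we treat together.
\begin{description}
\item[Case A:] $r=1$, and $\chi$ is a random $q$-colouring with $(\alpha_*+\varepsilon)n\le q\le n^3$.
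\item[Case B:] $r=2$, and $\chi$ is a random $(p,1-p)$-colouring with $c:=np\in[1+\varepsilon,\log^2n]$.
\end{description}

\begin{thm}\label{thm:near}
In Cases A and B, with high probability $\chi$ is $r$-distinguishable.
\end{thm}

Here is an outline of the proof. If $\lambda$ and $\chi$ have the same $r$-deck, there is a \emph{correspondence} between them: a bijection $f$ of $V$ such that the $\lambda$-ball at $x$ is isomorphic to the $\chi$-ball at $f(x)$ for every $x$. In particular $\lambda=\chi\circ f$. From \cite{PRS} we take the idea of showing by a union bound that $f$ cannot scatter a heavily overlapping set of balls, and then applying isoperimetric stability. There the set is $\Gamma(v)$. Near the threshold we need much more overlap, and we use spheres $\Gamma^k(v)$ of polylogarithmic radius. The key estimate, Lemma \ref{lem:decode}, says that the types of many overlapping balls carry nearly all the information in the colours they cover. It implies that $f$ takes every such sphere almost onto a sphere. Mapping centres to centres gives a bijection $g$ that preserves almost all edges at every vertex.

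It remains to remove the errors. We show that, apart from a few exceptions, the set where $f\ne g$ would have to expand both well and badly. A correlation test then shows that $g$ is an automorphism, and a linear algebra argument gives $\lambda=\chi\circ g$. Throughout, a counting observation (Lemma \ref{lem:reduce}) lets us assume that $\lambda$ is just as typical as $\chi$.

\subsection{Notation}

We always take $n$ large. We identify vertices with subsets of $[n]$, so that $+$ is symmetric difference, $e_i=\{i\}$, and $|x+y|$ is the distance from $x$ to $y$. The collection of $j$-subsets of $\Omega$ is $\Omega^{(j)}$. The number of marked neighbours of $z$ in $\chi$ is $d_\chi(z)$. In Sections \ref{sec:prob}--\ref{sec:near} we work in Case A or Case B, with the following conventions.
\begin{itemize}
\item $h$ is the entropy of the colour of one vertex. We put $\rho=1$ in Case A and $\rho=p$ in Case B.
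\item $k_0$ is the least odd integer above $\log^{3/2}n$, and $k_1=\lceil\log^{100}n\rceil$. The integer $k$ lies in $[k_0,k_1]$, and statements about $k$ hold for all such values simultaneously.
\item $\eta$ denotes a quantity $n^{-a}$, where the constant $a>0$ may change at each occurrence. It depends only on $\varepsilon$ and on the exponents in the hypotheses. Thus $\eta$ absorbs factors of $n^{o(1)}$. Similarly, $\zeta$ denotes a quantity that is $O(\log\log n/\log n)$.
\item $P$ is the transition operator of the simple random walk on $Q_n$. Norms and inner products are those of $\ell^2(V)$.
\end{itemize}

\section{Probabilistic arguments}\label{sec:prob}

Besides Chernoff's inequality, we use the following results.

\begin{lem}\label{lem:tools}
Consider a finite collection of independent random variables with finite ranges.
\begin{enumerate}[label=(\roman*)]
\item (Finner \cite{Fin}; see also \cite{GLSS}.) If each variable affects at most $\Delta$ of the functions $Z_1,\dots,Z_N$, and $Z=\sum Z_i$, then $\bE e^{Z/\Delta}\le\prod(\bE e^{Z_i})^{1/\Delta}$. Consequently, if each $Z_i$ takes values in an interval of length $b$, then $\bP[|Z-\bE Z|\ge u]\le2\exp\{-2u^2/(\Delta Nb^2)\}$.
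\item (See McDiarmid \cite{McD}.) If $Z$ depends on $N$ variables, and changing one of them changes $Z$ by at most $1$, then $\bP[|Z-\bE Z|\ge u]\le2\exp\{-2u^2/N\}$. For Bernoulli variables of mean $p$, this probability is also at most $2\exp\{-u^2/(2Np+u)\}$.
\item (Reimer \cite{Rei}.) The probability that events $\cE_1,\dots,\cE_u$ are certified by pairwise disjoint sets of variables is at most $\prod\bP[\cE_i]$.
\end{enumerate}
\end{lem}

\subsection{Regular shapes}

The \emph{shape} of a vertex $x$ is the colouring of $\Gamma^r(x)$, up to permutations of the coordinates. In Case A it is a multiset of $n$ colours. In Case B it is the isomorphism type of the graph $G_x\sim G(n,p)$ on $[n]$ in which $ij$ is an edge when $x+e_i+e_j$ is marked. We write $\bP[t]$ for the probability that a given vertex has shape $t$.

\begin{lem}\label{lem:poisson}
Let $q/n\to\alpha\in(0,\infty)$ and $\gamma>0$. With probability $1-e^{-\Omega(n)}$, the multiset $t$ formed by $n$ independent uniform colours from $[q]$ satisfies $|\log\bP[t]+\Phi(\alpha)n|\le\gamma n$.
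\end{lem}

\begin{proof}
The multiplicities $n_1,\dots,n_q$ are independent $\Po(n/q)$ variables conditioned on having sum $n$, an event of probability $\Theta(n^{-1/2})$. So $-\log\bP[t]=-\sum_i\log\bP[\Po(n/q)=n_i]+O(\log n)$. Without the conditioning, the $q$ terms are independent, with mean $H(\Po(1/\alpha))+o(1)$ and a uniformly bounded exponential moment. The exponential Markov inequality finishes the proof.
\end{proof}

Fix a sufficiently small $\delta=\delta(\varepsilon)\le1/100$ and let $\kappa=\delta/3$. Put $\theta=0$ in Case A and $\theta=\delta^6/40$ in Case B. Call a graph \emph{solid} if every set $U$ of its vertices meets at least $(1+\delta)|U|$ of its edges. In Case B let $\omega_b=\bP[\Bin(n-1,p)+b\le c]$ for $b=0,1$. Note that
\begin{equation}\label{eq:gap}
\omega_0-\omega_1=\Omega(c^{-1/2})=\Omega(1/\log n).
\end{equation}

\begin{defn}
A shape $t$, or a vertex with that shape, is \emph{regular} if it satisfies (R1) in Case A, and (R1)--(R5) in Case B.
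\begin{enumerate}[label=(R\arabic*)]
\item $\bP[t]\le2^{-n}\exp\{-\delta n-2\theta h\binom nr\}$.
\item $t$ has between $0.4cn$ and $cn$ edges, and any $u\ge n^{1-\kappa}$ vertices meet at most $u\log^3n$ edges.
\item Any $(1-2\delta)n$ vertices of $t$ contain a solid subgraph with at least $\delta n$ vertices.
\item No solid graph has more than $\exp\{n^{1-\kappa}\log^2n\}$ embeddings as a subgraph of $t$.
\item For $b=0,1$, the proportion of vertices of degree at most $c-b$ is within $\log^{-2}n$ of $\omega_b$.
\end{enumerate}
\end{defn}

The use of dense subgraphs to align sparse random graphs, and the count over orbits in the proof of (R4), are borrowed from work on graph matching; see Wu, Xu and Yu \cite{WXY} and Ding and Du \cite{DD}.

\begin{lem}\label{lem:regular}
A given vertex is regular with probability at least $1-\exp\{-n^{1-\kappa}\}$.
\end{lem}

\begin{proof}
In Case A take $\delta<\Phi(\alpha_*+\varepsilon)-\log2$. Passing to a subsequence, either Lemma \ref{lem:poisson} applies, or $q/n\to\infty$ and the bound $\bP[t]\le n!/q^n$ suffices. Now consider Case B, and let $G\sim G(n,p)$. Property (R2) follows from Chernoff's inequality and a union bound, and (R5) from Lemma \ref{lem:tools}(i) with $\Delta=2$.

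Property (R3) is increasing, so in proving it we may take $c=1+\varepsilon$. The giant component has linearly many more edges than vertices \cite{ER}. By Lemma \ref{lem:tools}(ii), there is therefore $\gamma=\gamma(\varepsilon)>0$ such that $\max_K(e(K)-|K|)\ge3\gamma n$ with probability $1-e^{-\Omega(n)}$. If $\delta<\gamma$ is small enough, then with probability $1-e^{-\Omega(n)}$ any $2\delta n$ vertices meet at most $\gamma n$ edges. Inside a given set of $(1-2\delta)n$ vertices, choose $K$ to maximise $e(K)-(1+\delta)|K|$. Then $G[K]$ is solid. The maximum exceeds $\gamma n$, so $|K|>2\delta n$.

For (R4), let $K$ be a solid subgraph of $G$ and let $\tau$ be an embedding of $K$ in $G$. The arcs $i\to\tau(i)$ form paths and cycles. Give a vertex of $K$ weight $1-1/l$ if it lies on a cycle of length $l$, and weight $1$ otherwise. Let $u$ be the total weight, so that $\tau$ moves at most $2u$ vertices. The restriction of $\tau$ to these vertices is specified by $u$ arcs (omit one from each cycle) and $u$ bits. So it has at most $(2en^2/u)^u$ possible values. Give each edge of $K$ the larger of the weights of its ends. Applying solidity to the set of vertices above each given weight, we see that the edges have total weight at least $(1+\delta)u$.

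Under $\tau$, the edges of positive weight and their images also form paths and cycles. Call such a cycle \emph{special} if it consists of the diameters of an even cycle of vertices. Each other path or cycle is a sequence $e,\tau e,\dots,\tau^le$ of $l+1\ge2$ distinct edges of $G$, and carries weight at most $l$. Indeed, the last edge of a path is not in $K$, while the length of a non-special cycle is a multiple of the lengths of the cycles through the ends of $e$. Let $m$ be the sum of these numbers $l$, plus the number of edges in special cycles. Then $m\ge(1+\delta)u$. Given the restriction of $\tau$, a configuration with $b\le m$ sequences can be chosen in at most $2^u2^m(2un)^b/b!$ ways, and it lies in $G$ with probability $p^{m+b}$. As $\sum_{b\le m}(2uc)^b/b!\le c^me^{2u}$, a given value $u\ge n^{1-\kappa}$ arises with probability at most
\[
(4e^3n^2/u)^u\sum_{m\ge(1+\delta)u}(2c^2/n)^m\le n^{-\delta u/2}.
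\]
If no such value arises, then every $\tau$ moves at most $2n^{1-\kappa}$ vertices, which gives (R4).

Finally, (R1) follows from the other properties. If $c\le10$, the graph $K$ in (R3) gives $\bP[t]\le n^{|K|}p^{(1+\delta)|K|}\le n^{-\delta^2n/2}$. If $c>10$, then $\bP[t]\le n!\,p^{0.4cn}\le n^{-cn/4}$. Both bounds suffice, since $2\theta h\binom n2=(1+o(1))\theta cn\log n$.
\end{proof}

For $T\subseteq V$ and a sequence $t=(t_x)_{x\in T}$ of shapes, let $\cA(T,t)$ be the event that every $x\in T$ has shape $t_x$. If $t$ is the sequence of shapes of $\chi$ on $T$, we put
\[
\cI_\chi(T)=-\log\bP[\cA(T,t)].
\]
A \emph{trimmed sphere} of $x$ is a set $\{x+a:a\in([n]\setminus J)^{(r)}\}$ with $|J|\le2n^{0.999}$. If $x$ is regular, then the colouring of the remainder of $\Gamma^r(x)$ has probability at least $e^{-\eta n}$; in Case B this follows from (R2). In particular, a colouring of a trimmed sphere is consistent with at most $e^{\eta n}$ regular shapes.

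\begin{lem}\label{lem:indep}
Let $T$ be the disjoint union of $T_1,\dots,T_\ell$, and let $t$ be a sequence of regular shapes on $T$. Choose a trimmed sphere for each $x\in T$. Suppose that those chosen for different sets $T_i$ are disjoint, and that the event $\cE$ depends on none of them. Then
\[
\bP[\cE\cap\cA(T,t)]\le e^{\eta n|T|}\,\bP[\cE]\prod_i\bP[\cA(T_i,t)].
\]
\end{lem}

\begin{proof}
Let $\cA_i$ be the event that the colouring of the trimmed spheres of $T_i$ extends to a colouring in $\cA(T_i,t)$. Such an extension has probability at least $e^{-\eta n|T_i|}$, so $\bP[\cA_i]\le e^{\eta n|T_i|}\bP[\cA(T_i,t)]$. The events $\cE,\cA_1,\dots,\cA_\ell$ are independent.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\cT$ be a set of colourings of probability $1-o(1)$, any two of which are isomorphic if they have the same $r$-deck. Then with high probability $\chi$ is $r$-distinguishable.
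\end{lem}

\begin{proof}
Two distinct vertices have disjoint trimmed spheres: remove a coordinate in which they differ. By Lemma \ref{lem:indep} and (R1), they have the same regular shape with probability at most $2^{-n}e^{-\delta n/2}$. So with high probability more than half of the balls are unique in the deck. A non-trivial automorphism moves at least half of $V$, so all isomorphism classes with such a deck have size exactly $2^nn!$. Moreover, colourings with the same deck are equally likely. Hence if such a deck belongs to two or more isomorphism classes, then at least half of its probability lies outside $\cT$. These decks therefore have total probability $o(1)$.
\end{proof}

We take for $\cT$ the intersection of the events of probability $1-o(1)$ that appear in the statements and proofs below, and call its members \emph{typical}. Each of these events concerns a single colouring.

In Case A, call $x$ \emph{ambiguous} if its shape can be turned into that of a regular vertex $x'\ne x$ by changing at most $2n/\log^2n$ entries. Let $X_\chi$ be the set of vertices that are irregular or (in Case A) ambiguous. Put $s=\lceil n^{0.01}\rceil$.

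\begin{lem}\label{lem:thin}
With high probability, no ball of radius $n^{1/4}$ contains $4s$ vertices of $X_\chi$ at pairwise distance at least $2r$. Consequently, for every $x\in V$,
\begin{enumerate}[label=(\roman*)]
\item for $r\le j\le k_1$, some set of $4sj$ coordinates meets every $a\in[n]^{(j)}$ with $x+a\in X_\chi$;
\item $|X_\chi\cap B_{50}(x)|\le n^4$.
\end{enumerate}
\end{lem}

\begin{proof}
There are at most $2^n\exp\{sn^{1/3}\}$ sets $W$ of $s$ vertices that lie in such a ball and are at pairwise distance at least $2r$. Fix one, and expose the vertices lying in two or more of the spheres $\Gamma^r(x)$, $x\in W$. Each sphere contains at most $6s$ of them, and each colour has probability at least $n^{-3}$. So the members of $W$ are now irregular independently, each with probability at most $n^{18s}\exp\{-n^{1-\kappa}\}$. By a union bound, no $W$ consists of irregular vertices.

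Suppose in Case A that the ball contains $3s$ ambiguous vertices at pairwise distance at least $2$. The graph joining each of them to a chosen partner $x'$ is $3$-colourable. So some set $W$ of $s$ of them contains none of its own partners. Fix $W$, and expose all vertices except those with exactly one neighbour in $W$. A vertex outside $W$ has at most $2s$ unexposed neighbours, so the regular shapes outside $W$ lie in a known list of length $2^nq^{2s}$. Each of them can be changed into $e^{o(n)}$ multisets, and each single change multiplies $\bP[t]$ by at most $n$. A member of $W$ has at most $2s$ exposed neighbours. By (R1), it has a shape close to one in the list with conditional probability at most $e^{-\delta n/2}$, independently of the other members. A union bound again applies.

For (i) take a maximal collection of disjoint sets $a$. For (ii) take a maximal set of points at pairwise distance at least $2r$.
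\end{proof}

\subsection{The information in overlapping shapes}

Let $R=n^{0.01}$. A \emph{layer} is a set $\{o+a:a\in\Omega^{(j)}\}$, with a specified centre $o$, level $j\le R$, and ground set $\Omega\subseteq[n]$ of size at least $n-n^{0.999}$. Its \emph{top} is $\{o+a:a\in\Omega^{(j+r)}\}$. When working in one layer we identify $o+a$ with $a$. A \emph{family} is a subset $F$ of a specified layer with $|F|\le n^k$, and it is \emph{large} if $|F|\ge n^{1/3}$. A subset of $\Gamma^k(v)$ is regarded as a family with $o=v$ and $\Omega=[n]$.

For $y$ in the top, let $m(y)$ be the number of members of $F$ contained in $y$. Put $M=k^{r-1/4}$, and define
\[
\Psi(F)=\sum_y\psi(m(y)),\qquad\text{where }\psi(0)=0\text{ and }\psi(m)=\min\{1,\theta+m/M\}\text{ for }m\ge1 .
\]
A \emph{layered set} is a set $T$ of at most $n^k$ vertices, partitioned into families with disjoint tops, each of which is large or a singleton. We let $\Psi(T)$ be the sum of $\Psi$ over the parts. There are at most
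\begin{equation}\label{eq:count}
2^{n\ell}e^{\eta nu}
\end{equation}
layered sets of size $u$ with $\ell$ parts, even if we also specify an ordering of the elements.

\begin{lem}\label{lem:layer}
Every set $T_0$ of at most $n^k$ vertices contains a layered set $T$ with $|T|\ge(1-\eta)|T_0|$, such that no coordinate lies in more than $n^{-1/2}|T|$ members of any one part.
\end{lem}

\begin{proof}
Start with $T_0$ as a single cell. Whenever a coordinate takes each of its two values on at least an $n^{-0.995}$ proportion of a cell, split the cell along that coordinate. A final cell results from at most $n^{0.995}k\log n$ splits. Let $\Omega$ be the set of coordinates not used in these splits, and let $o$ be the coordinatewise majority of the cell. The subcubes $\{o+a:a\subseteq\Omega\}$ of different cells are disjoint. The average distance of a cell from its centre is at most $n^{0.005}$. Discard the vertices at distance more than $R$, and group the others by their distance. If a group is not large, break it into singletons. Each is given itself as centre and level $0$, and the coordinates used by the group are removed from its ground set.
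\end{proof}

We come to the main estimate. In Case B the colours are read off in waves, each of which relies on the two before it, much as in spatially coupled codes \cite{KRU}.

\begin{lem}\label{lem:decode}
With high probability, every layered set $T$ of regular vertices, with $\ell$ parts, satisfies
\[
\cI_\chi(T)\ge\ell n\log2+h\Psi(T)-\eta n|T|.
\]
\end{lem}

\begin{proof}
By (R1), a regular vertex $x$ has
\begin{equation}\label{eq:single}
\cI_\chi(\{x\})\ge n\log2+h\psi(1)\tbinom nr .
\end{equation}
So by Lemma \ref{lem:indep} it is enough to treat a single large family $F$, for which the term $n\log 2$ is absorbed by the error. We shall find an event $\cE$ and a number $\Lambda=h\Psi(F)-\eta n|F|$ such that
\begin{equation}\label{eq:goal}
\bP[\cE^c]\le\exp\{-n^{0.7}|F|\}\quad\text{and}\quad\bP[\cE\cap\cA(F,t)]\le e^{-\Lambda}\text{ for all regular }t .
\end{equation}
Let $\Lambda'=\Lambda-n^{0.7}|F|$. At most $e^{\Lambda'}$ sequences $t$ have $\bP[\cA(F,t)]\ge e^{-\Lambda'}$. Hence, by \eqref{eq:goal}, the probability that $F$ is regular and $\cI_\chi(F)\le\Lambda'$ is at most $2\exp\{-n^{0.7}|F|\}$. There are at most $4^nn^{2Ru}$ families of size $u\ge n^{1/3}$, so the lemma follows by a union bound.

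\medskip\noindent\emph{Case A.} A given colour appears among at most $n$ given vertices with probability at most $1-(1-1/q)^n\le0.95$. Members of $F$ contained in a top vertex $y$ have no other top neighbour in common. Call $y$ \emph{high} if $m(y)\ge M/1000$, and \emph{low} if $0<m(y)<M/1000$.

A \emph{witness} for a high vertex $y$ and a colour $a$ consists of one top neighbour of colour $a$, other than $y$, for each member of $F$ contained in $y$. A witness for $(y,a)$ exists with probability at most $0.95^{M/1000}=n^{-\omega(1)}$. Let $u=\lceil n^{0.8}|F|\rceil$. There are at most $n^{4u}$ multisets of $u$ pairs $(y,a)$. So by Lemma \ref{lem:tools}(iii), the probability that there are $u$ disjoint witnesses is at most $e^{-u}$.

For low $y$, fix $m'=\min\{m(y),\lceil\frac1{10}\log n\rceil\}$ members of $F$ contained in $y$. Let $L_y$ be the set of colours that appear on the top neighbours of each of them, and call $y$ \emph{bad} if $|L_y|>0.96^{m'}q$. We have $\bE|L_y|\le1+0.95^{m'}q$, so this needs a deviation of at least $n^{0.994}$. By Lemma \ref{lem:tools}(ii), $y$ is bad with probability at most $\exp\{-n^{0.98}\}$. Apply Lemma \ref{lem:tools}(i) to the variables $n^{0.98}\one[y\text{ is bad}]$, with $\Delta=(R+1)n$. It shows that more than $n^{0.9}|F|$ vertices are bad with probability at most $\exp\{-n^{0.8}|F|\}$.

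Let $\cE$ be the event that there are fewer than $u$ disjoint witnesses and at most $n^{0.9}|F|$ bad vertices. Expose all colours outside the top. Then $t$ determines the multiset of colours on the top neighbours of each member of $F$, and hence the sets $L_y$. Guess the union of a maximal collection of disjoint witnesses, together with its colours. On $\cE$ there are $e^{\eta n|F|}$ possibilities. Remove these colours from the multisets. By maximality, the colour of any remaining high vertex $y$ is the only colour common to the multisets of the members contained in $y$. So all high colours are determined. A low vertex that is not bad has its colour in $L_y$, an event of probability at most $e^{-0.04m'}\le q^{-m(y)/M}$. This proves \eqref{eq:goal}.

\medskip\noindent\emph{Case B.} The \emph{link} of a top vertex $y$ is the graph with edges $y\setminus x$, for $x\in F$ contained in $y$. We first show that most links have large matchings. Call a set of size $j+1$ \emph{heavy} if it contains at least $6k$ members of $F$. We claim that there are at most $n^{0.9}|F|$ pairs $x\subset z$ with $x\in F$ and $z$ heavy. Otherwise the bipartite graph of these pairs has a non-empty subgraph in which every $x$ has degree at least $n^{0.9}/2$ and every $z$ has degree at least $3k$. Start at $x_0$ in this subgraph, and $2k$ times add an element outside $x_0$ and then remove an element of $x_0$. This reaches at least $(n^{0.9}/3)^{2k}/(2k)!>n^k$ members of $F$, a contradiction.

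So after deleting at most $n^{1.9}|F|$ edges in total, all links have maximum degree below $6k$. If $m\ge1$ edges remain in the link of $y$, fix a matching of size $\nu(y)\ge m/(12k)$ in it. Then
\[
1-(1-\delta^6/16)^{\nu(y)}\ge\psi(m)-1/n ,
\]
because either the left side is at least $1-1/n$, or $\nu(y)=O(\log n)$ and $m/M=o(1)$. Form $J\subseteq\Omega$ by taking each coordinate with probability $\delta$, and let $\nu_J(y)$ count the edges of the matching inside $J$. By averaging, we can fix $J$ with $|J|\le1.5\delta n$ and
\begin{equation}\label{eq:J}
\sum_y\Bigl(1-(1-\delta^4/16)^{\nu_J(y)}\Bigr)\ge\Psi(F)-2n^{1.9}|F| .
\end{equation}

The \emph{grade} of a set is the size of its intersection with $J$. We expose the top in order of increasing grade. Let $x\in F$ have grade $w$. The graph induced by $G_x$ on $\Omega\setminus(x\cup J)$ depends only on top vertices of grade $w$. Choose in it, by a fixed rule, a solid subgraph $K_x$ with at least $\delta n$ vertices. If there is none, then $x$ is irregular and we take any subgraph on $\lceil\delta n\rceil$ vertices. Say that $i\in J\setminus x$ is \emph{anchored} at $x$ if it has two or more $G_x$-neighbours in $K_x$. A top vertex is \emph{readable} if it equals $x\cup\{i,i'\}$ with $i$ and $i'$ both anchored at $x$.

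Condition on the grades up to $w$, and let $y=x\cup\{i,i'\}$ with $i,i'\in J$. Whether $i$ is anchored at $x$ depends on the vertices $(y\setminus\{i'\})\cup\{a\}$ with $a\in K_x$, which have grade $w+1$. This event has probability at least $\delta^2/4$. For the $2\nu_J(y)$ ends of the matching edges inside $J$, these sets of vertices are disjoint. So $y$ is readable with probability at least the corresponding term of \eqref{eq:J}. Each vertex of grade $w+1$ affects at most $(R+2)n$ vertices $y$. By Lemma \ref{lem:tools}(i), the number of readable vertices of grade $w+2$ is within $n^{1.9}|F|$ of its conditional mean, except with probability $\exp\{-n^{0.78}|F|\}$. Once grade $w+1$ is exposed, these vertices are known and their colours are still independent. So the number of them that are marked is within $n^{0.9}|F|$ of its conditional mean, with the same bound on the failure probability.

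Let $\cE$ be the event that these estimates hold in each of the at most $R+3$ grades. On $\cE$, the colours of the readable vertices have probabilities with product at most $\exp\{-h\Psi(F)+\eta n|F|\}$.

Now fix $t$, with a labelled copy of each $t_x$. Adding the anchored vertices and their edges to $K_x$ gives a solid graph $K_x^+$, which is known once grade $w+1$ is exposed. An isomorphism from $G_x$ to $t_x$ restricts to an embedding of $K_x^+$. Guess its position in the lexicographic list of all such embeddings. By (R4) there are $e^{\eta n|F|}$ guesses in total. Given the guesses, the colour of each readable vertex is predicted from lower grades, by checking whether the images of $i$ and $i'$ are adjacent in $t_x$. The product, over readable $y$, of
\[
\one[\text{the prediction for }y\text{ is correct}]\,/\,\bP[\text{the predicted colour}]
\]
has mean at most $1$. Markov's inequality now gives \eqref{eq:goal}.
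\end{proof}

\subsection{Comparing two colourings}

In the next two lemmas, $f$ is a correspondence between typical colourings $\lambda$ and $\chi$. The first says that $f$ cannot scatter a sphere.

\begin{lem}\label{lem:cluster}
If $T\subseteq f(\Gamma^k(v))$ is a layered set of $\chi$-regular vertices, then $\Psi(T)\le(1+\eta)\binom n{k+r}$.
\end{lem}

\begin{proof}
Let $\Lambda=(1+n^{-1/2})h\binom n{k+r}$. By Lemma \ref{lem:tools}(i), with high probability the restriction of $\lambda$ to every ball of radius $k+r$ has probability at least $e^{-\Lambda}$. Up to translation there are at most $e^\Lambda$ such restrictions. So the sequence of shapes of $\chi$ on $T$ lies in a fixed list of length $e^\Lambda n^{k|T|}$. Take a union bound over this list and over $T$, using \eqref{eq:count}. With high probability, whenever a sequence from the list appears on a layered set $T$ with $\ell$ parts, we have
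\[
\cI_\chi(T)\le\Lambda+\ell n\log2+\eta n|T|.
\]
Now compare with Lemma \ref{lem:decode}.
\end{proof}

The second says that, where $\lambda$ is close to a copy of part of $\chi$, its balls cannot have come from elsewhere in $\chi$. Given an automorphism $\phi$, call $y$ a \emph{$\phi$-error} if $\lambda(y)\ne\chi(\phi(y))$ and, in Case B, $y$ is marked in $\lambda$.

\begin{lem}\label{lem:errors}
Let $\phi$ be an automorphism, and let $S\subseteq\Gamma^k(v)$ be a set of $\lambda$-regular vertices with $f(S)\cap\Gamma^k(\phi(v))=\emptyset$. In Case A assume also that $|S|\ge\sqrt n$. Let $N$ be the set of vertices of $\Gamma^{k+r}(v)$ at distance $r$ from a vertex of $S$, and let $b$ be the number of $\phi$-errors in $N$. Then
\[
\rho\Psi(S)\le(1+\zeta)b+n|S|/k^{10}.
\]
\end{lem}

\begin{proof}
We may assume that $S\ne\emptyset$. By Lemma \ref{lem:layer}, we may also assume that $T=f(S)$ is layered, at a cost of $\eta n|S|$ on the left side. Suppose that it has $\ell$ parts, of which $\ell_1$ are singletons. Let $T'$ be the union of the large parts, and let $S'=f^{-1}(T')$. Note that $\ell-\ell_1\le n^{-1/3}|S|$.

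Suppose that $S'\ne\emptyset$. For fixed $S'$, $T'$ and a fixed bijection between them, the ratio $\bP[\cA(T',t)]/\bP[\cA(S',t)]$ has mean at most $1$ when $t$ is the sequence of shapes of a random colouring on $S'$. There are $e^{\eta n|S'|}$ choices of these data of a given size. So by Markov's inequality, a typical $\lambda$ satisfies $\cI_\lambda(S')\le\cI_\chi(T')+\eta n|S|$. Lemma \ref{lem:decode}, applied to the large family $S'$ in $\lambda$, now gives $\cI_\chi(T')\ge h\Psi(S')-\eta n|S|$. This also holds if $S'=\emptyset$. By Lemma \ref{lem:indep}, \eqref{eq:single} and the subadditivity of $\psi$,
\begin{equation}\label{eq:lower}
\cI_\chi(T)\ge\cI_\chi(T')+\ell_1\Bigl(n\log2+h\psi(1)\tbinom nr\Bigr)-\eta n|S|\ge\ell n\log2+h\Psi(S)-\eta n|S|.
\end{equation}

For an upper bound, fix $b$, $\phi(v)$, $\phi(S)$, $T$ and the bijection from $\phi(S)$ to $T$, and expose $\chi$ on $\phi(N)$. The $b$ errors can be placed in at most $\binom{|N|}b\le z^be^{|N|/z}$ ways, where $z=n^{r-1}k^{10}$. In Case A their colours can be chosen in $q^b$ ways. In Case B we must instead say which marked vertices of $\phi(N)$ remain marked in $\lambda\circ\phi^{-1}$. Here $p|N|\ge n/3$, so by Chernoff's inequality and a union bound, a typical $\chi$ has at most $O(p|N|)+\eta n|S|$ marked vertices in every such set $\phi(N)$. Also $|N|\le\Psi(S)/\theta$. In both cases these choices determine a trimmed sphere of each vertex of $S$. So the sequence of shapes lies in a list $\cL$, determined by the exposed colours, with
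\[
\log|\cL|\le\frac h\rho\bigl((1+\zeta)b+\zeta\rho\Psi(S)\bigr)+2n|S|/k^{10}.
\]

Every $x\in T$ has a trimmed sphere that misses $\phi(N)$. This is clear if $x$ is at distance more than $k+2r$ from $\phi(v)$. Otherwise remove the coordinates of $x+\phi(v)$, and use $x\notin\Gamma^k(\phi(v))$. By Lemma \ref{lem:indep}, the exposure therefore multiplies each $\bP[\cA(T,t)]$ by at most $e^{\eta n|S|}$. A union bound over $\cL$ and the $2^{(\ell+1)n}e^{\eta n|S|}$ choices of the fixed data shows that, for typical $\chi$,
\[
\cI_\chi(T)\le\log|\cL|+(\ell+1)n\log2+\eta n|S|.
\]
Compare this with \eqref{eq:lower}. The spare term $n\log2$ is at most $\eta n|S|$ in Case A, and at most $\zeta h\Psi(S)$ in Case B. Dividing by $h/\rho\ge(1-\zeta)\log n$ gives the result.
\end{proof}

In Case B we also need to know that the marked vertices are well distributed. For $A\subseteq V$, let $Y(A)=\bigcup_{x\in A}\Gamma^2(x)$, and let
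\begin{align*}
W(A)&=\Bigl\{z:|\Gamma^2(z)\cap Y(A)|\ge(1-\log^{-10}n)\tbinom n2\Bigr\},\\
U(A)&=\bigl\{y:|\Gamma(y)\cap W(A)|\ge n/\log^2n\bigr\}.
\end{align*}

\begin{lem}\label{lem:marked}
In Case B, the following hold with high probability.
\begin{enumerate}[label=(\roman*)]
\item Let $k=k_1$ and $v\in V$. The average of $d_\chi(z)^2$ over $\Gamma^k(v)$ is at most $\log^5n$. Moreover, for all but an $n^{-4}$ proportion of the $y\in\Gamma^{k+1}(v)$, the proportion of $z\in\Gamma(y)\cap\Gamma^k(v)$ with $d_\chi(z)\le c$ is within $\log^{-2}n$ of $\omega_{\chi(y)}$.
\item For every $A\subseteq V$, the set $U(A)$ has at most $(1+1/\log n)p|U(A)|+|A|\log^5n$ marked vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Conditional on $\chi(y)$, Lemma \ref{lem:tools}(i) with $\Delta=2$ shows that $y$ fails with probability at most $n^{-5}$. Both statements follow from Lemma \ref{lem:tools}(i) with $\Delta=n^2$, and a union bound over $v$.

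(ii) Join two points of $A$ if they are within distance $10$. Whether $y\in U(A)$ depends only on $A\cap B_5(y)$. So $U(A)$ is the disjoint union of the sets arising from the components, and we may assume that $A$ is connected. If $y\in U(A)$, then $|Y(A)\cap\Gamma^3(y)|\ge n^3/(12\log^2n)$, so $u:=|A|\ge n/(6\log^2n)$. There are at most $2^n(en^{10})^u\le\exp\{u\log^3n\}$ connected sets of such a size $u$. By Chernoff's inequality, each fails with probability at most $\exp\{-\Omega(u\log^4n)\}$.
\end{proof}

\section{Structural results}\label{sec:struct}

Our first result shows that the bound in Lemma \ref{lem:cluster} forces $T$ to be close to a sphere. It is related to the stability versions of Harper's theorem in \cite{KL,PR,PRS}, but $\Psi$ discounts lightly covered vertices, so we need a different argument. We use an inequality of Chao and Yu \cite[Section 4.1]{CY}. If $X_1,\dots,X_N$ is a uniformly random ordering of a uniformly random member of a collection of $N$-sets, then
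\begin{equation}\label{eq:CY}
\exp H(X_i\mid X_1,\dots,X_{i-1})\ge1+\exp H(X_{i+1}\mid X_1,\dots,X_i)\qquad(1\le i<N).
\end{equation}

\begin{lem}\label{lem:stability}
Let $T$ be a layered set as in Lemma \ref{lem:layer}, with $(1-\eta)\binom nk\le|T|\le\binom nk$ and $\Psi(T)\le(1+\eta)\binom n{k+r}$. Then $|T\cap\Gamma^k(w)|\ge(1-\eta)\binom nk$ for some $w\in V$.
\end{lem}

\begin{proof}
Choose a part $F\subseteq\Omega^{(j)}$ with $\Psi(F)/|F|\le\Psi(T)/|T|$. Let $N=|\Omega|-j\ge(1-\eta)n$ and $m_0=\binom{k+r}r$. Pick $x\in F$ uniformly, let $X_1,\dots,X_N$ be a random ordering of $\Omega\setminus x$, and let $y=\Omega\setminus\{X_1,\dots,X_{N-r}\}$.

For every $m\ge1$ we have $\log(m_0/m)\le m_0\psi(m)/m-1$. For $m\ge M$ this is the inequality $\log z\le z-1$, and for $m<M$ the right side is at least $m_0/M-1\ge\log m_0$. Hence
\[
\log m_0-\bE\log m(y)\le\frac{m_0\Psi(F)}{|F|\binom Nr}-1\le\eta .
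\]
Define $b_u$ by $u+b_u=\exp H(X_{N-u+1}\mid X_1,\dots,X_{N-u})$. By \eqref{eq:CY}, $0\le b_1\le\dots\le b_N$. The chain rule gives
\[
\log|F|=\sum_{u=1}^N\log(1+b_u/u),\qquad\bE\log m(y)=\sum_{u=1}^r\log(1+b_u/u).
\]
As $m_0=\prod_{u\le r}(1+k/u)$, we get $b_u\ge k-\eta$ for all $u\ge r$. Therefore
\begin{equation}\label{eq:partial}
\sum_{u\le N'}\log(1+b_u/u)\ge\sum_{u\le N'}\log(1+k/u)-\eta\qquad(r\le N'\le N).
\end{equation}
In particular $|F|\ge(1-\eta)\binom{N+k}k\ge(1-\eta)\binom nk$, and so $j\ge k$.

It remains to exclude $j\ge k+1$. Let $l=\lceil N/k\rceil$, and let $x'$ be an independent uniform member of $F$. No coordinate lies in more than $2n^{-1/2}|F|$ members, so $x$ and $x'$ are disjoint with probability at least $1-\eta$. Let $\cE$ be the event that $x'$ contains none of $X_1,\dots,X_l$. If $j\ge k+1$, then $\bP[\cE]\le(1-l/N)^{k+1}+\eta$. By the chain rule and Jensen's inequality,
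\[
\sum_{u>N-l}\log(1+b_u/u)=-\bE\log\bP[\cE\mid X_1,\dots,X_l]\ge(k+1)\log\frac N{N-l}-\eta .
\]
On the other hand, $\sum_{u>N-l}\log(1+k/u)\le k\log\frac N{N-l}$. Together with \eqref{eq:partial}, this gives $\log|F|\ge\log\binom nk+1/k-\eta$, which is impossible.
\end{proof}

Distinct spheres overlap very little. A random $k$-set misses any given $2k$ coordinates with probability $1-O(k^2/n)$, and it follows that
\begin{equation}\label{eq:overlap}
\begin{aligned}
|\Gamma^k(w)\cap\Gamma^k(w')|&\le\eta\tbinom nk&&\text{if }w\ne w',\\
|\Gamma^k(w)\cap\Gamma^{k-1}(w')|&\le\eta\tbinom n{k-1}&&\text{if }w'\notin\Gamma(w).
\end{aligned}
\end{equation}

\begin{defn}
A bijection $f$ of $V$ is \emph{spherical} if for all $k\in[k_0,k_1]$ and $v\in V$ there is a vertex $g_k(v)$ with $|f(\Gamma^k(v))\cap\Gamma^k(g_k(v))|\ge(1-\eta)\binom nk$.
\end{defn}

By \eqref{eq:overlap}, each $g_k$ is a well-defined bijection. These maps play the part of the duals in \cite{PRS}.

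\begin{lem}\label{lem:chart}
Let $f$ be spherical, $k>k_0$ and $v\in V$. Then $g_{k-1}(u)\in\Gamma(g_k(v))$ for all but $\eta n$ neighbours $u$ of $v$. Moreover, there is an automorphism $\phi$ with $\phi(v)=g_k(v)$ that agrees with $f$ on all but an $\eta$ proportion of $\Gamma^k(v)$.
\end{lem}

\begin{proof}
Let $w=g_k(v)$ and $S_i=\Gamma^k(v)\cap\Gamma^{k-1}(v+e_i)$. For all but $\eta n$ values of $i$, at least half of $f(S_i)$ lies in $\Gamma^k(w)$. Almost all of it lies in $\Gamma^{k-1}(g_{k-1}(v+e_i))$. So by \eqref{eq:overlap}, $g_{k-1}(v+e_i)=w+e_{\pi(i)}$ for some $\pi(i)$. Extend $\pi$ to a permutation. For all but an $\eta$ proportion of the $k$-sets $a$, the vertex $f(v+a)$ lies in $\Gamma^k(w)$ and in $\Gamma^{k-1}(w+e_{\pi(i)})$ for every $i\in a$. Then $f(v+a)=w+\pi(a)$.
\end{proof}

Given a bijection $g$ of $V$, call an edge \emph{straight} if $g$ maps it to an edge, and \emph{twisted} otherwise. We say that $g$ is \emph{almost straight} if every vertex lies in at most $\eta n$ twisted edges; these are the self-dual approximately local maps of \cite{PRS}. For each $x$, fix a permutation $\pi_x$ with $g(x+e_i)=g(x)+e_{\pi_x(i)}$ on the straight edges at $x$, and define the automorphism $\phi_x(x+a)=g(x)+\pi_x(a)$. Call $x$ and $v$ \emph{compatible} if $\phi_v(x)=g(x)$, and $\pi_v$ and $\pi_x$ differ in at most $\eta n$ places. Let $C_i$ be the set of $x$ for which the edge $\{x,x+e_i\}$ is twisted.

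Part (i) of the next lemma is a form of the rigidity argument in \cite{PRS}. Part (iv) is in the spirit of the majority rule for Boolean functions of low sensitivity \cite{GNSTW}.

\begin{lem}\label{lem:straight}
Let $g$ be almost straight and $x\in V$.
\begin{enumerate}[label=(\roman*)]
\item For $j\le k_1+1$, we have $g=\phi_x$ on all but an $\eta$ proportion of $\Gamma^j(x)$.
\item All but an $\eta$ proportion of the $v\in\Gamma^{k_1}(x)$ are compatible with $x$.
\item If $x\in C_i$, then all but an $\eta$ proportion of $\Gamma^{50}(x)$ lies in $C_i$.
\item Among almost straight maps with $\max_i|C_i|=N>0$, the sequence $(C_i,g|_{C_i})_{i\in[n]}$ takes at most $\exp\{n^{-40}N\}$ values.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Walk from $x_0=x$ through $x_1,\dots,x_j$, in independent uniform directions $a_1,\dots,a_j$. For $l<l'$, consider the square at $x_{l-1}$ in directions $a_l$ and $a_{l'}$. Each of its edges has a direction that is independent of one of its ends. So with probability at least $1-\eta$, the directions are distinct and all these squares have straight edges. Since $g$ is injective, it takes opposite edges of such a square to parallel edges. Hence the edge $x_{l'-1}x_{l'}$ goes to an edge in direction $\pi_x(a_{l'})$ for each $l'$.

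(ii) By (i), for all but an $\eta$ proportion of the $v$, the maps $g$ and $\phi_x$ agree at $v$, at all $k_1$ neighbours of $v$ that are closer to $x$, and at all but $\eta n$ of its other neighbours. Such a vertex $v$ is compatible with $x$.

(iii) Let $x'=x+e_i$ and $z=g(x)+g(x')$, so that $|z|\ge2$. By (i), for almost all $50$-sets $a$ we have $g(x+a)+g(x'+a)=z+\pi_x(a)+\pi_{x'}(a)$. If $|z|>200$, this has size at least $2$. Otherwise it contains $z$ for almost all $a$.

(iv) Let $\mu=n^{-45}\binom n{50}$, and sample $A\subseteq C_i$ at rate $n^{-45}$. By (i), (iii) and Chernoff's inequality, we can fix $A$ with the following three properties. First, $|A|\le2n^{-45}N$. Secondly, the set $A^+=\{x:|A\cap\Gamma^{50}(x)|\ge\mu/2\}$ contains $C_i$. Thirdly, for every vertex $x$ and every coordinate, $g(y)$ differs from $g(x)$ in that coordinate for fewer than $\mu/5$ of the $y\in A\cap\Gamma^{50}(x)$. Then $g|_A$ determines $g|_{A^+}$ by majority vote, and hence determines $C_i$ and $g|_{C_i}$. Recording $g|_A$ for all $i$ takes $O(n^{-43}N)$ bits.
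\end{proof}

Finally, we show that the set on which $f$ differs from its smoothed version expands.

\begin{lem}\label{lem:expand}
Let $f$ be spherical, and suppose that $g_{k_1}=g_{k_1-1}=:g$. Then $g$ is almost straight. Let $D=\{x:f(x)\ne g(x)\}$, $D_k=\{v:g_k(v)\ne g(v)\}$ and $t_0=(k_0+1)/2$. For $v\in D_{k_0}$, all but an $\eta$ proportion of $\Gamma^{k_0}(v)$ lies in $D$. Moreover, every $A\subseteq D$ satisfies
\[
\|P^{t_0}\one_A\|^2\le\eta(|A|+|D_{k_0}|).
\]
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:chart}, and the second from Lemma \ref{lem:straight}(i) and \eqref{eq:overlap}.

Call a neighbour $u$ of $v$ \emph{good} for $v$ if $g(u)\in\Gamma(g(v))$ and $g_k(u)\in\Gamma(g_{k+1}(v))$ for all $k<k_1$. All but $\eta n$ neighbours of $v$ are good for $v$. Let $D'=\bigcup_kD_k$, and let $uv$ be an edge inside $D'$. Choose $k$ maximal such that $D_k$ contains one of its ends, say $u$. Then $k<k_1$ and $g_{k+1}(v)=g(v)$. So either $u$ is not good for $v$, or $g(v)$ is one of the at most two common neighbours of $g(u)$ and $g_k(u)$. Hence $D'$ spans at most $\eta n|D'|$ edges. But if $v\in D_{k+1}$, then all but two of its good neighbours lie in $D_k$. Therefore $|\bigcup_{k>k_0}D_k|\le\eta|D'|$, and so $|D_{k_0+1}|\le\eta|D_{k_0}|$.

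Now let $k=k_0+1$, and count the pairs $(x,v)\in A\times A$ at distance $k$. If $v\notin D_k$, then for all but an $\eta$ proportion of the $x\in\Gamma^k(v)$, both $f(x)$ and $g(x)$ lie in $\Gamma^k(g(v))$. For a given $x\in D$, this happens for at most $\eta\binom nk$ vertices $v$, by \eqref{eq:overlap}. So there are at most $(|D_k|+\eta|A|)\binom nk$ pairs. A random walk of length $k$ repeats a direction with probability at most $\eta$. This gives the required bound on $\langle\one_A,P^k\one_A\rangle=\|P^{t_0}\one_A\|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:near}}\label{sec:near}

Let $f$ be a correspondence between typical colourings $\lambda$ and $\chi$. By Lemma \ref{lem:reduce}, it is enough to show that $\lambda$ and $\chi$ are isomorphic.

\begin{lem}\label{lem:g}
The map $f$ is spherical, and $g_{k_1}=g_{k_1-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:thin}(i), all but an $\eta$ proportion of $\Gamma^k(v)$ is regular in $\lambda$. Apply Lemmas \ref{lem:layer}, \ref{lem:cluster} and \ref{lem:stability} to the image of the regular vertices. This shows that $f$ is spherical.

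Let $k=k_1$, fix $v$, and take $\phi$ from Lemma \ref{lem:chart}. Let $Z$ be the set of $z\in\Gamma^k(v)$ with $f(z)\ne\phi(z)$. We claim that $\Gamma^{k+r-1}(v)$ contains at most $\eta\rho\binom n{k+r-1}$ $\phi$-errors. In Case A they all lie in $Z$. In Case B, let $y$ be an error with no neighbour in $Z$. Then $d_\lambda(z)=d_\chi(\phi(z))$ for all $z\in\Gamma(y)\cap\Gamma^k(v)$. So by \eqref{eq:gap}, either $y$ or $\phi(y)$ is one of the exceptions in Lemma \ref{lem:marked}(i). The number of other errors is at most $\sum_{z\in Z}d_\lambda(z)\le\eta\binom nk$, by the Cauchy--Schwarz inequality. This proves the claim.

Suppose that $g_{k-1}(v)\ne g_k(v)=\phi(v)$. Let $S$ be the set of regular $x\in\Gamma^{k-1}(v)$ with $f(x)\notin\Gamma^{k-1}(\phi(v))$. By \eqref{eq:overlap}, $|S|\ge\frac12\binom n{k-1}$. Since $\psi(m)\ge m/\binom{k+r-1}r$ for all multiplicities $m$ that occur, $\Psi(S)\ge\frac12\binom n{k+r-1}$. This contradicts Lemma \ref{lem:errors} at radius $k-1$.
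\end{proof}

From now on $k=k_1$, and $g$ and $D$ are as in Lemma \ref{lem:expand}. Fix a constant $a\in(0,1/4)$, depending only on $\varepsilon$, such that each vertex lies in at most $n^{1-2a}$ twisted edges. In Case B, let $X_g$ be the set of $x$ for which more than $n^{1-a}$ of the $\lambda$-marked $y\in\Gamma^2(x)$ span with $x$ a square containing a twisted edge. In Case A let $X_g=\emptyset$. Put
\[
X=X_\lambda\cup g^{-1}(X_\chi),\qquad D^*=D\setminus(X\cup X_g).
\]

\begin{lem}\label{lem:D}
We have $|D^*|\le n^3|X_g|$.
\end{lem}

\begin{proof}
Suppose not. We first record that $D^*$ expands. If $v\in D_{k_0}$, then by Lemmas \ref{lem:expand}, \ref{lem:thin}(i) and \ref{lem:straight}(i), at least half of $\Gamma^{k_0}(v)$ lies in $D\setminus X$. So $|D_{k_0}|\le4|D^*|$, and Lemma \ref{lem:expand} gives
\begin{equation}\label{eq:spread}
\|P^{t_0}\one_{D^*}\|^2\le\eta|D^*|.
\end{equation}
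Let $\xi=\log^{-2/3}n$, so that $\zeta=o(\xi)$ and $(1-\xi)^{-t_0}=n^{o(1)}$. Considering each eigenvalue of $P$, we see that every function $u$ on $V$ satisfies
\begin{equation}\label{eq:spectral}
\|Pu\|^2\le(1-\xi)\|u\|^2+n^{o(1)}\|P^{t_0}u\|^2.
\end{equation}
We shall contradict these bounds by summing Lemma \ref{lem:errors} over all spheres.

\medskip\noindent\emph{Step 1: locating the errors.} Let $S_v$ be the set of $x\in D^*\cap\Gamma^k(v)$ that are compatible with $v$ and have $f(x)\notin\Gamma^k(g(v))$. By Lemma \ref{lem:straight}(ii) and \eqref{eq:overlap},
\begin{equation}\label{eq:loss}
\sum_v|(D^*\cap\Gamma^k(v))\setminus S_v|\le\eta\tbinom nk|D^*|.
\end{equation}

In Case A, let $x\in D^*$. Then $f(x)$ is regular in $\chi$, and $g(x)$ is not ambiguous. So the $\lambda$-shape of $x$ differs from the $\chi$-shape of $g(x)$ in more than $2n/\log^2n$ entries. As $\lambda=\chi\circ g$ outside $D$, and only $\eta n$ neighbours of $x$ lie in $X$ or along twisted edges, $x$ has at least $n/\log^2n$ neighbours in $D^*$. For all but an $\eta$ proportion of the $v\in\Gamma^k(x)$, one of these lies in $\Gamma^{k-1}(v)$, and its own neighbours show that $|D^*\cap\Gamma^k(v)|\ge2\sqrt n$. Hence \eqref{eq:loss} still holds if we replace each $S_v$ of size less than $\sqrt n$ by the empty set, and we do so.

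In Case A let $E=D^*$. In Case B let $E$ be the set of $\lambda$-marked vertices with at least $2n/\log^2n$ neighbours $z\in D^*$ satisfying $d_\lambda(z)\le\log^5n$. We claim that, for $x\in S_v$, all but $\eta n$ of the $\phi_v$-errors $y\in\Gamma^r(x)$ lie in $E$ or have a neighbour in $X_g$. In Case A, all but $\eta n$ neighbours $y$ satisfy $\phi_v(y)=g(y)$ and $y\notin X$, and an error of this kind lies in $D^*$.

In Case B, discard the errors whose square contains a twisted edge. Also discard those for which $x+y$ contains a coordinate where $\pi_v\ne\pi_x$. Finally, apply Lemma \ref{lem:thin}(i) with $j=2,3$ to $X_\lambda$ at $x$ and to $X_\chi$ at $g(x)$, and discard $y$ if $x+y$ or $\pi_x(x+y)$, respectively, meets the resulting sets. By (R2) and the definition of $X_g$, we have discarded at most $\eta n$ errors. A remaining error $y$ has $g(y)=\phi_v(y)$ and $y\notin X$, and has at most $\eta n$ neighbours in $X$. Now $y$ is marked in $\lambda$, while $g(y)$ is unmarked in $\chi$. By (R5) and \eqref{eq:gap}, there are $\Omega(n/\log n)$ neighbours $z$ of $y$ with $d_\chi(g(z))\le c<d_\lambda(z)$, and all of these lie in $D$. By (R2), only $O(n/\log^3n)$ of them have $d_\lambda(z)>\log^5n$. This proves the claim.

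\medskip\noindent\emph{Step 2: summing over spheres.} For $y\in V$, let $\beta(y)$ be the proportion of $\Gamma^r(y)$ that lies in $D^*$. Let $m_y=|D^*\cap\Gamma^r(y)\cap\Gamma^k(v)|$, where $v$ is uniform in $\Gamma^{k+r}(y)$. Apply Lemma \ref{lem:errors} to each non-empty $S_v$ with $\phi=\phi_v$, sum over $v$, and divide by $\rho\binom n{k+r}$. By \eqref{eq:loss}, the claim, and the bound $n|X_g|\le\rho|D^*|/n$, we obtain
\[
\sum_y\bE\psi(m_y)\le(1+\zeta)|E|/\rho+\zeta|D^*|.
\]

The variable $m_y$ counts the members of a fixed collection of $r$-sets that lie in a random $(k+r)$-set. It has mean $\mu=\binom{k+r}r\beta(y)$. Disjoint $r$-sets are negatively correlated, so its variance is at most $3k^{r-1}\mu$. If $\mu\ge2M$, then Chebyshev's inequality gives $\bE\psi(m_y)\ge1-\zeta$. If $\mu<2M$, apply the inequality $\min\{1,z\}\ge z/4-z^2/64$ to $z=m_y/M$. This gives $\bE\psi(m_y)\ge\mu/(5M)\ge L\beta(y)$, where $L=\log^{20}n$. Therefore
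\begin{equation}\label{eq:sigma}
|D^*|\le\Sigma:=\sum_y\min\{1,L\beta(y)\}\le(1+\zeta)|E|/\rho .
\end{equation}
In Case A we have $\beta=P\one_{D^*}$, so \eqref{eq:spread} and \eqref{eq:spectral} give $\Sigma\ge\sum_y(2\beta(y)-\beta(y)^2)\ge(1+\xi-\eta)|D^*|$. This contradicts \eqref{eq:sigma}.

\medskip\noindent\emph{Step 3: Case B.} Here $E$ is sparse, so we cover most of it by a set that contains its fair share of marked vertices. Sample $A\subseteq D^*$ at rate $L/\binom n2$, and let $Y=Y(A)$, $W=W(A)$ and $U=U(A)$. Then $\bE|Y|\le\Sigma$. Also $\bP[y\notin Y]\le e^{-L\beta(y)}$, so by Markov's inequality
\[
\bE|D^*\setminus W|\le\log^{10}n\sum_y\beta(y)e^{-L\beta(y)}\le\Sigma/\log^{10}n .
\]
Each vertex of $E\setminus U$ has at least $n/\log^2n$ neighbours $z\in D^*\setminus W$ with $d_\lambda(z)\le\log^5n$. So $|E\setminus U|\le p|D^*\setminus W|\log^7n$. Bounding $|E\cap U|$ by Lemma \ref{lem:marked}(ii), we get $|E|/p\le(1+\zeta)\bE|U|+\zeta\Sigma$. By \eqref{eq:sigma},
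\begin{equation}\label{eq:U}
\Sigma\le(1+\zeta)\bE|U| .
\end{equation}

Now we show that $Y$ is noticeably larger than $U$. By the definitions,
\[
\one_U\le(\log^2n)P\one_W,\qquad\one_W\le2P^2\one_Y,\qquad\one_Y\le n^2P^2\one_A .
\]
A single vertex $x$ has $\|P^{t_0}\one_{\{x\}}\|^2=O(n^{-3})$. With \eqref{eq:spread}, this gives $\bE\|P^{t_0}\one_A\|^2\le\eta n^{-4}|D^*|$, and hence $\bE\|P^{t_0}\one_U\|^2\le\eta|D^*|$. Moreover $|W|\le2|Y|$, and so
\[
\langle P\one_U,\one_{V\setminus Y}\rangle\le(\log^2n)\langle\one_W,P^2\one_{V\setminus Y}\rangle\le\zeta|Y| .
\]
It follows that
\[
|U|\le\langle P\one_U,\one_Y\rangle+\zeta|Y|\le\tfrac12\|P\one_U\|^2+(\tfrac12+\zeta)|Y|.
\]
Apply \eqref{eq:spectral} and take expectations. We get $(1+\xi)\bE|U|\le(1+\zeta)\Sigma$, which contradicts \eqref{eq:U}.
\end{proof}

\begin{lem}\label{lem:auto}
The map $g$ is an automorphism.
\end{lem}

\begin{proof}
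Suppose not. Choose $i$ so that $C=C_i$ has the largest size $N$. By Lemma \ref{lem:straight}(iii), $N\ge\frac12\binom n{50}$. We shall use estimates that depend on $g$ only through $(C_j,g|_{C_j})_{j\in[n]}$, and that fail with probability at most $\exp\{-n^{-30}N\}$ when these data are fixed. By Lemma \ref{lem:straight}(iv) and a union bound, a typical colouring satisfies them for all $g$ at once.

The first estimate is $|X_g|\le n^{-12}N$. Only the at most $2n^2N$ vertices within distance $1$ of $\bigcup_jC_j$ can lie in $X_g$. Each of them lies in at most $2n^{2-2a}$ squares with a twisted edge, and so belongs to $X_g$ with probability at most $e^{-\sqrt n}$. Lemma \ref{lem:tools}(i) with $\Delta=n^2$ gives the estimate.

For the others, let $Z_j(x)$ be the number of vertices of colour $1$ in $\Gamma^j(x)$, minus its mean. Consider the sums
\[
\Sigma_\lambda=\sum_{x\in C}Z_r(x)Z_{r-1}(x+e_i),\qquad\Sigma_\chi=\sum_{x\in C}Z_r(g(x))Z_{r-1}(g(x+e_i)),
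\]
evaluated in $\lambda$ and $\chi$ respectively. Each term has absolute value at most $n^3$. By Lemma \ref{lem:tools}(i) with $\Delta=n^2$, each sum is within $n^{-4}N$ of its mean. The mean of $Z_r(x)Z_{r-1}(z)$ is $|\Gamma^r(x)\cap\Gamma^{r-1}(z)|$ times the variance of the indicator of colour $1$, and this variance is at least $n^{-3}/2$. The intersection is strictly larger for adjacent $x$ and $z$ than for non-adjacent ones. Hence $\Sigma_\lambda-\Sigma_\chi\ge n^{-3}N/3$.

By Lemma \ref{lem:straight}, for each $x\in C$ there are at least $\frac12\binom n{50}$ vertices $x'\in C$ with $|x+x'|=|g(x)+g(x')|=50$. By Lemma \ref{lem:thin}(ii), each $x'$ arises from at most $2n^4$ vertices $x\in X$. So $|X\cap C|\le n^{-40}N$, and Lemma \ref{lem:D} gives $|D\cap C|\le n^{-8}N$. The terms of the two sums agree unless $x$ or $x+e_i$ lies in $D\cap C$. Thus $|\Sigma_\lambda-\Sigma_\chi|\le4n^{-5}N$, a contradiction.
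\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
By Lemma \ref{lem:auto} we have $X_g=\emptyset$, so $D\subseteq X$ by Lemma \ref{lem:D}. Replacing $\chi$ by $\chi\circ g$, we may assume that $g$ is the identity. Thus $f$ fixes every vertex outside $X=X_\lambda\cup X_\chi$.

Suppose that $E=\{y:\lambda(y)\ne\chi(y)\}\subseteq X$ contains a vertex $o$. Join points of $E$ that are within distance $2r$, and let $E_0$ be the component of $o$. Let $j$ be the largest distance from $o$ to a point of $E_0$. By Lemma \ref{lem:thin}, $j\le100s$. Choose a colour $b$ that $\lambda$ takes on $E_0\cap\Gamma^j(o)$. Let $u=\one[\lambda=b]-\one[\chi=b]$ on this set, and let $u=0$ on the rest of $\Gamma^j(o)$.

Let $\partial$ map functions on $\Gamma^l(o)$ to functions on $\Gamma^{l+1}(o)$ by summing over neighbours. On $\Gamma^l(o)$ we have $\partial^*\partial-\partial\partial^*=(n-2l)I$, so $\|\partial^ru\|^2\ge(n/2)^r\|u\|^2$. As $|\partial^ru|\le(j+r)^r$, the support of $\partial^ru$ has size $\Omega(n^r\|u\|^2/s^4)$.

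Let $x$ lie in this support. Then $E\cap\Gamma^r(x)$ lies in $E_0$, and so in $\Gamma^j(o)$. Hence the colour $b$ appears a different number of times on $\Gamma^r(x)$ in the two colourings. So $f(x)\ne x$, and $x\in X$. But by Lemma \ref{lem:thin}(i), only $O(sn^{r-1}\|u\|^2)$ vertices of $X$ are at distance $r$ from a point of the support of $u$. This is a contradiction, since $s^5=o(n)$. Therefore $\lambda=\chi$.
\end{proof}

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:one}}\label{sec:main}

Theorem \ref{thm:one}(i) is Theorem \ref{thm:near} when $q\le n^3$. For larger $q$ it follows from \cite[Theorem 1.2]{PRS}, which states that for fixed $\varepsilon>0$ and $q\ge n^{2+\varepsilon}$, a random $q$-colouring is $1$-distinguishable with high probability.

\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
By Theorem \ref{thm:near}, we may assume that $np\ge\log^2n$. Consider a fixed system of equations $\chi(y)=\chi(y')$, each with $y\ne y'$, that involves $u$ vertices in total. Treating each connected component separately, we see that it holds with probability at most
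\begin{equation}\label{eq:system}
(p^2+(1-p)^2)^{u/2}\le e^{-pu/2}.
\end{equation}

Let $f$ be a correspondence between an arbitrary colouring $\lambda$ and $\chi$, and let $v\in V$. We show that $f(\Gamma(v))$ is exactly a neighbourhood. Each union bound below covers all $\lambda$, $f$ and $v$ at once. Put $x_i=f(v+e_i)$. There are permutations $\pi_i$ such that, for distinct $i,j,l$, the vertex
\[
y_{ijl}=x_i+e_{\pi_i(j)}+e_{\pi_i(l)}
\]
has $\chi$-colour $\lambda(v+e_i+e_j+e_l)$. So $\chi(y_{ijl})$ is symmetric in $i,j,l$.

There are $\exp\{O(n^2\log n)\}$ choices for the $x_i$ and $\pi_i$. By \eqref{eq:system}, with high probability the non-trivial equations $\chi(y_{ijl})=\chi(y_{jil})$ involve only $O(p^{-1}n^2\log n)=o(n^3)$ vertices. Two of the spheres $\Gamma^2(x_i)$ share at most $2n$ points. So if $y$ lies in $m(y)$ of them, then $\sum_ym(y)^2\le3n^3$. By the Cauchy--Schwarz inequality, $y_{ijl}=y_{jil}$ for all but $o(n^3)$ triples.

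Distinct vertices have at most two common neighbours. So for all but $o(n^2)$ pairs $i,j$, we have $x_i+e_{\pi_i(j)}=x_j+e_{\pi_j(i)}$, and $\pi_i$ and $\pi_j$ differ in $o(n)$ places. After permuting the coordinates of $\lambda$, we may therefore assume that $\pi_i(j)=j$ for all but $o(n^2)$ pairs. Then $x_i+e_i=x_j+e_j$ for all but $o(n^2)$ pairs. Hence there are a vertex $w$ and a set $J$ of $n-o(n)$ indices with the following property: each $j\in J$ has $x_j=w+e_j$, and has $\pi_j(l)=l$ and $\pi_l(j)=j$ for at least $0.9n$ values of $l$.

Let $\cM$ be the set of ordered pairs of distinct $i,j\in J$ with $\pi_i(j)\ne j$, and let $m=|\cM|$. For $(i,j)\in\cM$, at least $n/2$ indices $l\in J\setminus\{i,j\}$ have $(i,l),(l,i),(l,j)\notin\cM$. Each gives the non-trivial equation
\[
\chi(w+e_i+e_{\pi_i(j)}+e_l)=\chi(w+e_i+e_j+e_l).
\]
These equations involve at least $mn/12$ vertices. They are determined by $w$, $J$, $\cM$ and the values $\pi_i(j)$ on $\cM$, for which there are at most $4^nn^{3m}$ choices. By \eqref{eq:system}, with high probability $m\le100/p=o(n)$. After removing $o(n)$ indices from $J$, we may assume that $\cM=\emptyset$.

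Now let $i\in[n]$ be arbitrary. For all distinct $j,l\in J\setminus\{i\}$ we have
\[
\chi(x_i+e_{\pi_i(j)}+e_{\pi_i(l)})=\chi(w+e_j+e_{\pi_j(i)}+e_l).
\]
There are only $\exp\{O(n\log n)\}$ such systems. The vertices on the right lie in $\Gamma(w)\cup\Gamma^3(w)$. If $x_i\notin\Gamma(w)$, then only $O(n)$ of those on the left do, so the non-trivial equations involve $\Omega(n^2)$ vertices. By \eqref{eq:system}, with high probability this never happens. Hence $f(\Gamma(v))=\Gamma(w)$, where $w=w(v)$.

Let $\phi_0$ agree with $f$ on the even vertices and with $w(\cdot)$ on the odd ones, and define $\phi_1$ the other way round. Both maps preserve edges and are injective on each parity class, so both are automorphisms. For odd $z$ we have $d_\chi(\phi_0(z))=d_\lambda(z)=d_\chi(\phi_1(z))$. Two distinct automorphisms differ on at least half of the odd vertices. For a fixed such pair, we can choose $2^n/n^4$ of these equations that depend on disjoint sets of colours, and each holds with probability at most $1-p$. By a union bound over the $(2^nn!)^2$ pairs, with high probability $\phi_0=\phi_1$. So $f$ is an automorphism.
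\end{proof}

The lower bounds refine the count of decks in \cite{PRS} by restricting it to likely balls, as is done for lattices in \cite{GGJ}.

\begin{proof}[Proof of Theorems \ref{thm:two}(ii) and \ref{thm:one}(ii)]
Suppose first that $p\le n^{-5}$. With high probability, each parity class contains a marked vertex with no other marked vertex within distance $4$, and also a vertex with no marked vertex within distance $4$. Move such an isolated mark to such an empty position, from a class with at most half of the marks to the other class. The $2$-deck is unchanged. The difference between the numbers of marks in the two classes increases, so the new colouring is not isomorphic to $\chi$.

In the remaining cases, each colouring has probability at most $\exp\{-n^{-5}2^n\}$, and there are at most $e^{n^2}$ types of ball. It is enough to find $\gamma>0$ and a list of at most $2^{(1-\gamma)n}$ types that contains a given ball with probability at least $1-n^{-10}$. Indeed, with high probability at most $n^{-9}2^n$ balls then lie outside the list, so the deck lies in a fixed set of size $\exp\{O(n^{-7}2^n)\}$. Each deck belongs to at most $2^nn!$ distinguishable colourings, so these have total probability $o(1)$.

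For $q$-colourings, pass to a subsequence with $q/n\to\alpha<\alpha_*$. If $\alpha=0$, there are only $e^{o(n)}$ types in all. Otherwise Lemma \ref{lem:poisson} provides the list, since $\Phi(\alpha)<\log2$.

Finally, let $n^{-5}\le p\le1/n$. The $2$-ball at $x$ consists of the graph $G_x$ and the colours on $B_1(x)$. By comparison with a critical branching process, the component of a given vertex of $G_x$ has more than $u$ vertices with probability $O(u^{-1/2})$. So its expected size is $O(\sqrt n)$, and the expected number of edges on cycles is $O(\sqrt n)$. Let $u=\lceil\log\log n\rceil$. Changing one edge changes the number of vertices in components larger than $u$ by at most $2u$. By Lemma \ref{lem:tools}(ii), the following all hold with probability at least $1-n^{-10}$:
\begin{itemize}
\item $G_x$ has at most $n^{2/3}$ edges outside a spanning forest;
\item only $O(n/\sqrt u)$ vertices lie in components larger than $u$;
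\item $B_1(x)$ has at most $\sqrt n$ marked vertices.
\end{itemize}
There are at most $4^l$ unlabelled forests on $l$ vertices. So the small trees of the forest can be chosen in at most $(n+1)^{4^{u+1}}$ ways, the large trees in $4^{o(n)}$ ways, and the extra edges and marks in $n^{O(n^{2/3})}$ ways. This gives a list of $e^{o(n)}$ types.
\end{proof}

\section{Some further questions}\label{sec:questions}

Our theorems leave open the windows $1<np\le1+o(1)$ and $q=(\alpha_*+o(1))n$. When $np=1+\varepsilon$, the giant component has about $\frac23\varepsilon^3n$ more edges than vertices. Heuristically, each excess edge adds $\log n$ to the entropy of a ball, which suggests the following.

\begin{qu}
Does the transition for $2$-balls take place at $np=1+\Theta(\log^{-1/3}n)$?
\end{qu}

For $r\ge3$, an $r$-ball is essentially a random $r$-uniform hypergraph, and it is natural to expect the threshold to be at the appearance of its giant component. The lemmas of Section \ref{sec:struct} make little use of the value of $r$, but we have not extended the probabilistic arguments.

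\begin{qu}
For fixed $r\ge3$, is there a sharp threshold for $r$-distinguishability at $p=(r-2)!/n^{r-1}$?
\end{qu}

Finally, our proofs show that the colouring is unique but give no efficient way of finding it. It would be interesting to know whether, just above either threshold, it can be recovered in time polynomial in $2^n$.

\end{document}
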